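\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem*{definition*}{Definition}
\newtheorem*{corollary*}{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}

\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bE}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\e}{\mathbf e}
\newcommand{\hT}{\widehat T}
\newcommand{\htop}{h_{\rm top}}

\title{Intrinsic ergodicity of the disk system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The disk system, introduced by Petersen in 1986, consists of the sequences of signs whose partial sums against an irrational rotation stay in a disk of radius $c$. We prove that for every irrational rotation and every sufficiently large $c$ it has a unique measure of maximal entropy, and that this measure is Bernoulli. We also show that the number of admissible words from the origin is purely exponential and that the entropy is locally Lipschitz in $c$. No Diophantine condition is needed, and finitely many frequencies may be constrained at once. When the rotation is multiplication by a transcendental number, these shifts are not coded and do not have specification.
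\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}
A shift space is intrinsically ergodic if it has exactly one invariant probability measure of maximal entropy. For a constrained channel, this means that exactly one stationary source attains the capacity. The property holds for irreducible shifts of finite type and sofic shifts \cite{Pa,We}, for shifts with specification or with weaker forms of it \cite{Bo,CT}, and for many coded shifts \cite{Cl,Pav}. These theorems rest on a large supply of words that can be joined to one another.

We consider a classical constraint which need not provide such words. In magnetic recording one suppresses a frequency $\alpha$ in a signal $x_k=\pm1$ by keeping the sums $\sum x_ke^{-2\pi ik\alpha}$ bounded. For rational $\alpha$ this can be done with finite-state codes \cite{MS}. Petersen \cite{Pe} studied the infinite-state chains that arise for irrational $\alpha$, among them the disk system. He examined their entropies, their periodic orbits and their subshifts of finite type, and found that the latter may all have zero entropy. The obstacle is that the running sum evolves by isometries. It never forgets an error, however small, made when two words are joined.

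To our knowledge, intrinsic ergodicity of the disk system has not been established for any irrational frequency at a radius where the entropy is positive. We prove it for all irrational frequencies and all large radii.

\subsection{Main results}
Fix complex numbers $\gamma_1,\dots,\gamma_d$ of modulus one. We assume throughout that none is a root of unity and that $\gamma_i\ne\gamma_j^{\pm1}$ for $i\neq j$. On $\bC^d$ put $\|z\|=\max|z_i|$ and $D_r=\{\|z\|\le r\}$. Let
\[
\Gamma={\rm diag}(\gamma_1,\dots,\gamma_d),\qquad \e=(1,\dots,1),\qquad A_xz=\Gamma z+x\e\quad(x=\pm1).
\]
Define
\[
X_c=\{x\in\{\pm1\}^{\bZ}:\ \exists\,(z_n)_{n\in\bZ}\subset D_c\text{ with }z_{n+1}=A_{x_n}z_n\text{ for all }n\}.
\]
By compactness $X_c$ is a shift space. Equivalently, $x\in X_c$ if for each $i$ the partial sums of $x_k\gamma_i^{-k}$ lie in some closed disk of radius $c$. The disk system is the case $d=1$.

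\begin{thma}
There is $c_0=c_0(\Gamma)$ such that for every $c\ge c_0$ the shift $X_c$ has a unique measure of maximal entropy. With this measure it is isomorphic to a Bernoulli shift.
\end{thma}

Some restriction on $c$ is necessary, see Example \ref{ex:small}. We do not determine the best $c_0$, and smaller radii with positive entropy remain open.

A word $x_0\dots x_{n-1}$ is \emph{readable from $z_0$ in $D_c$} if $z_0$ and all its successive images $z_{k+1}=A_{x_k}z_k$ lie in $D_c$. Let $W_n(c,z_0)$ be the number of such words.

\begin{thmb}
For $c\ge c_0$ the function $\lambda(c)=\exp\htop(X_c)$ is locally Lipschitz. There is $C=C(d)$ such that for all $n$
\[
c^{-C}\lambda(c)^n\le W_n(c,0)\le\max_zW_n(c,z)\le c^{C}\lambda(c)^n .
\]
\end{thmb}

One may also start the running sum at the origin and use open disks. Let $X_c^0$ consist of the sequences all of whose subwords occur in words readable from $0$ in the interior of $D_c$.

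\begin{corollary*}
For $c>c_0$ the shift $X_c^0$ is intrinsically ergodic, with the same measure of maximal entropy as $X_c$.
\end{corollary*}

If $\gamma_1$ is transcendental, then Bowen's theorem and the criteria for coded shifts do not apply, see Example \ref{ex:coded}. The closest analytic results are the local limit theorems for random isometries of Varj\'u \cite{Va}, Lindenstrauss and Varj\'u \cite{LV}, and Drogin and Hern\'andez \cite{DH}. They concern unconstrained walks. Here the walk is conditioned to stay in a bounded set, and the constraint is discontinuous at its boundary.

We add noise of size $\delta$ to each step, which makes the transfer operator compact. Bounds for its eigenfunction imply mixing in time $\delta^{-1/10}$. In that time the noise moves a path very little, so the bounds pass from $\delta$ to $\delta/2$ with a summable loss. This allows us to let $\delta\to0$.

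Several tools are borrowed. Lemma \ref{lem:words} uses the commutator idea of the Solovay--Kitaev algorithm \cite{DN}, which Dolgopyat \cite{Do} used for compact group extensions. Deriving a Poincar\'e inequality from short words follows Diaconis and Saloff-Coste \cite{DS}, and the form with an error term is a weak Poincar\'e inequality as in \cite{RW}. Controlling a killed chain by its returns to a core is standard in the theory of quasi-stationarity \cite{CV}. The last step adapts Marton's transportation argument \cite{Ma} in the dual form of \cite{BG}.

Section \ref{sec:prelim} introduces the noisy walk, and Section \ref{sec:words} approximates translations by short words. Section \ref{sec:regular} bounds the eigenfunction at one noise level. Section \ref{sec:mixing} derives mixing from such bounds. Theorem B is proved in Section \ref{sec:remove} and Theorem A in Section \ref{sec:unique}.

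\section{Preliminaries}\label{sec:prelim}

We write $\cL_n(X)$ for the set of words of length $n$ in a shift $X$. The transportation distance for the normalized Hamming metric on $\{\pm1\}^n$ is denoted by $\bar d_n$. Besides Donsker's theorem and Kantorovich duality, we use the following facts.

\begin{enumerate}
\item[(F1)] If a language is closed under taking subwords, then its exponential growth rate is the entropy of the shift of sequences all of whose subwords belong to it.
\item[(F2)] A positive compact operator on $C(D_c)$ with spectral radius $\rho>0$ has a nonnegative eigenfunction with eigenvalue $\rho$ \cite{KR}.
\item[(F3)] Suppose a bounded operator has an algebraically simple eigenvalue $\rho$, with the rest of the spectrum in a disk of radius less than $|\rho|$ about $0$. This property persists under small perturbations in norm, and the eigenvalue and its projection vary continuously \cite[Chapter IV]{Ka}.
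\item[(F4)] If $f$ is a function of $a$ independent variables, and changing one variable changes $f$ by at most $1/a$, then $\bE e^{\tau(f-\bE f)}\le e^{\tau^2/(8a)}$ \cite{Mc}.
\item[(F5)] Let $\mu$ be an ergodic measure on $\{\pm1\}^\bZ$. Let $\mu_n$ be the law of $x_0\dots x_{n-1}$, and let $\mu_n^x$ be its conditional law given $(x_k)_{k<0}$. If $\inf_n\int\bar d_n(\mu_n^x,\mu_n)\,d\mu(x)=0$, then $\mu$ is very weak Bernoulli and hence Bernoulli \cite{Or}.
\end{enumerate}

We fix a large number $R$, put $N=\lceil R^2\rceil$, and consider radii $c\in[R-1,R+1]$. An exponent $B\ge1$ will be chosen in terms of $d$ alone. The letter $C$ denotes constants that depend only on $d$, \emph{and not on $B$}. All statements are made for $R$ beyond a threshold which may depend on $\Gamma$ and $B$.

Let $x_k$ be fair signs and let $u_k$ be uniform on $D_1$, all independent. For $0\le\delta\le1/R$ the \emph{noisy walk} is
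\[
z_{k+1}=A_{x_k}z_k+\delta u_k .
\]
On bounded Borel functions on $D_c$, with the supremum norm, define
\[
T_{c,\delta}f(z)=\bE_z[f(z_1);\,z_1\in D_c].
\]
Functions are extended by zero outside $D_c$. Note that $T^n_{c,0}1=2^{-n}W_n(c,\cdot)$. Two walks with the same start and the same $x_k,u_k$ are within $n|\delta-\delta'|$ of each other up to time $n$. Hence
\begin{equation}\label{eq:sandwich}
T^n_{c-\eta,\delta}1\le T^n_{c,\delta'}1\le T^n_{c+\eta,\delta}1\qquad\text{if } n|\delta-\delta'|\le\eta .
\end{equation}

For $\delta>0$ the walk has the transition density $k(z,y)=\frac12\sum_x\varphi_\delta(y-A_xz)$, where $\varphi_\delta$ is the uniform density on $D_\delta$. Thus $T_{c,\delta}$ maps the unit ball to an equicontinuous family, and it is continuous in norm as a function of $\delta>0$. The isometric involution $Jz=\Gamma^{-1}\bar z$ satisfies $JA_xJ=A_{-x}^{-1}$, so $k(Jy,Jz)=k(z,y)$. Consequently, if $T_{c,\delta}h=\rho h$ and $h^*=h\circ J$, then
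\begin{equation}\label{eq:dual}
\int h^*\,T_{c,\delta}f=\rho\int h^*f .
\end{equation}
Unmarked integrals are with respect to Lebesgue measure.

Put $Y_n=\Gamma^{-n}z_n$. Then $\|Y_n\|=\|z_n\|$, and $Y_n$ has independent centered increments of norm at most $2$. Let $\langle\cdot,\cdot\rangle$ and $|\cdot|$ be the real Euclidean inner product and norm. Our assumptions on $\Gamma$ and summation of geometric series give
\begin{equation}\label{eq:cov}
\sum_{k<n}\langle\xi,\Gamma^k\e\rangle^2=\big(n/2+O_\Gamma(1)\big)|\xi|^2 .
\end{equation}

\begin{lemma}\label{lem:donsker}
There are $p,\kappa,p'\in(0,1/10)$, depending only on $d$, with the following properties. Put
\[
\Omega_0=D_{(1-2\kappa)R},\qquad\Omega=D_{(1-\kappa)R}.
\]
\begin{enumerate}
\item[(i)] From any point of $D_{R/2}$, with probability at least $p$, the walk stays in $D_{R-1}$ for $N$ steps and ends in $D_{R/2}$.
\item[(ii)] From any point, $z_N\in D_{R+1}\setminus\Omega_0$ with probability at most $p/2$.
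\item[(iii)] If $Y_0,y\in\Omega$, then with probability at least $p'$ the walk stays in $D_{R-1}$ for $N$ steps and $\|Y_N-y\|\le\kappa R/10$.
\item[(iv)] If $r\ge R^{1/4}$ and $\|Y_j-y\|\le r$, then with conditional probability at least $p'$ the process $Y$ stays within $2r$ of $y$ for the next $\lceil r^2\rceil$ steps and ends within $r/2$ of $y$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:cov} and Donsker's theorem, $Y$ converges under diffusive scaling to Brownian motion with covariance $\frac12I$, uniformly in $\delta\le1/R$. For Brownian motion the events in (i), (iii) and (iv) contain open sets of paths of positive probability. The bounds are uniform because the rescaled starting points and targets range over compact sets, and a time shift only applies a power of $\Gamma$ to the increments.

The shell in (ii) is a difference of convex sets, and convergence to the Gaussian law is uniform on convex sets. So its probability is at most $C\kappa+o(1)$. We choose first $p$, then $\kappa$, then $p'$.
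\end{proof}

\section{Short Words and a Local Limit Theorem}\label{sec:words}

In this section a word is a composition of the four maps $A_{1}^{\pm1},A_{-1}^{\pm1}$.

\begin{lemma}\label{lem:words}
For $0<\epsilon\le1$ there is $C_*=C_*(\Gamma,\epsilon)$ with the following property. If $\|v\|\le1$ and $0<\eta\le1$, then some word of length at most $C_*\eta^{-\epsilon}$ is the translation by a vector $v'$ with $\|v-v'\|\le\eta$. When its letters are applied one by one to a point $z$, all images have norm at most $\|z\|+C_*$.
\end{lemma}
\begin{proof}
Implied constants here depend on $\Gamma$ and $\epsilon$. The map $A=A_1$ acts as $\Gamma$ about its fixed point $z_*=(I-\Gamma)^{-1}\e$. Choose $q\ge1$ such that $M=\Gamma^q-I$ has norm $\omega\le2^{-1/\epsilon}$. The matrix $M$ is invertible.

The vectors $2\Gamma^k\e$, $0\le k<2d$, form a real basis of $\bC^d$. Indeed, a real polynomial which vanishes at all $\gamma_i$ has $2d$ distinct roots. Let $F$ be the parallelepiped they span. Define
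\[
w_{0,k}=A^k(A_1A_{-1}^{-1})A^{-k},\qquad w_{j+1,k}=A^qw_{j,k}A^{-q}w_{j,k}^{-1}.
\]
Then $w_{j,k}$ has length $O(2^j)$ and is the translation by $2M^j\Gamma^k\e$. Let $r_{j,k}$ be the largest distance from $z_*$ of its successive images under the letters of $w_{j,k}$. All letters are isometries and $A$ fixes $z_*$, so $r_{j+1,k}\le r_{j,k}+4\omega^j$. Hence $r_{j,k}=O(1)$.

Subtracting $O(1)$ translations $w_{0,k}^{\pm1}$ from $v$ leaves a remainder in $F$. A remainder in $M^{j-1}F=M^j(M^{-1}F)$ can be brought into $M^jF$ by $O(1)$ translations $w_{j,k}^{\pm1}$. Stop at the first $j$ with $M^jF\subset D_\eta$. The total length is $O(2^j)=O(\eta^{-\epsilon})$. The norms of all translations used have sum $O(1)$, so the images of $z_*$ stay bounded. The claim for $z$ follows since the letters are isometries.
\end{proof}

From now on $\delta_0=R^{-B}$.

\begin{lemma}\label{lem:llt}
Let $m=\lfloor\kappa R/8\rfloor$, and let $q_m$ be the density of $\sum_{k<m}\Gamma^k(x_k\e+\delta_0u_k)$. Then $m^dq_m(y)-\pi^{-d}e^{-|y|^2/m}\to0$ uniformly in $y$ as $R\to\infty$.
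\end{lemma}
\begin{proof}
The characteristic function is
\[
\Phi(\xi)=\widehat\varphi_1(\delta_0\xi)^m\prod_{k<m}\cos\langle\xi,\Gamma^k\e\rangle .
\]
Put $|\xi|_1=\sum|\xi_i|$. By \eqref{eq:cov}, we have $|\Phi(\xi)|\le e^{-m|\xi|^2/5}$ for $|\xi|_1\le1$, and $\Phi(\xi/\sqrt m)\to e^{-|\xi|^2/4}$ for each $\xi$. By Fourier inversion it suffices to prove $\int_{|\xi|_1>1}|\Phi|=o(m^{-d})$.

Let $1<|\xi|_1\le\delta_0^{-2}$. Choose $v\in D_1$ with $\langle\xi,v\rangle=1$. Apply Lemma \ref{lem:words} with $\eta=\delta_0^2/2$ and $\epsilon=1/(10B)$. The word has length at most $\ell=\lfloor R^{1/4}\rfloor$, and $\langle\xi,v'\rangle\in[\frac12,\frac32]$. The vector $v'$ is a sum of at most $\ell$ terms $\pm\Gamma^k\e$ with $|k|\le\ell$. So for one of these $k$,
\[
{\rm dist}(\langle\xi,\Gamma^k\e\rangle,\pi\bZ)\ge1/(2\ell).
\]
Replacing $\xi$ by $\Gamma^{-j}\xi$ gives such a $k$ among any $2\ell+1$ consecutive integers. Each contributes a factor at most $e^{-1/(8\ell^2)}$. Hence $|\Phi(\xi)|\le\exp(-R^{1/5})$ on this region, whose volume is polynomial in $R$.

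Finally, the usual Bessel estimate gives $|\widehat\varphi_1(\xi)|\le|\xi|_1^{-1}$ for large $\xi$. So the region $|\xi|_1>\delta_0^{-2}$ contributes $O(\delta_0^{m-4d})$.
\end{proof}

\section{Eigenfunctions of the Noisy Walk}\label{sec:regular}

\begin{definition*}
Let $|c-R|\le1$ and $0<\delta\le\delta_0$. The pair $(c,\delta)$ is $K$-regular if there are $\rho>0$ and a continuous $h\ge0$ on $D_c$ with
\[
T_{c,\delta}h=\rho h,\qquad\int_{D_1}h=1,\qquad K^{-1}\le h\le K\ \text{ on }\Omega .
\]
\end{definition*}

For a regular pair $\rho\le1$. Lemma \ref{lem:donsker}(i) gives $\rho^{jN}h(0)\ge p^j/K$ for all $j$, and so $\rho^N\ge p$.

Consider any nonnegative eigenfunction $h$ whose eigenvalue satisfies $p\le\rho^N\le1$. Let $\chi$ be multiplication by the indicator of $\Omega_0$, and put
\[
\hT=T_{c,\delta}/\rho,\qquad S=(1-\chi)\hT,\qquad U=\hT(1-\chi).
\]
By Lemma \ref{lem:donsker}(ii), the walk stays in $D_c\setminus\Omega_0$ for $t$ steps with probability at most $(p/2)^{\lfloor t/N\rfloor}$. Therefore
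\begin{equation}\label{eq:shell}
\|S^t\|+\|U^t\|\le C2^{-t/N}.
\end{equation}
Iterating $h=\chi h+Sh$ gives
\begin{equation}\label{eq:sup}
\sup h\le CN\sup_{\Omega_0}h .
\end{equation}

\begin{proposition}\label{prop:base}
There is $C_0=C_0(d)$, independent of $B$, such that $(c,\delta_0)$ is $K_0$-regular for all $|c-R|\le1$, where $K_0=R^{C_0}$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:donsker}(i), the spectral radius $\rho$ of $T=T_{c,\delta_0}$ satisfies $\rho^N\ge p$. Take $h$ from (F2). A walk from $\Omega_0$ stays in $\Omega$ for $m$ steps. Lemma \ref{lem:llt} and $h=\rho^{-m}T^mh$ give $h\le C\int_\Omega h$ on $\Omega_0$. By \eqref{eq:sup}, $\sup h\le R^C\int_\Omega h$.

Let $Y_0,y\in\Omega$. Apply Lemma \ref{lem:donsker}(iii), and then (iv) with $r=2^{-i}\kappa R/10$, $i=0,1,\dots$, as long as $r>\sqrt m$. There are $O(\log R)$ stages. So with probability at least $R^{-C}$ the process $Y$ stays in $D_{R-1}$ and is within $\sqrt m$ of $y$ at a deterministic time, which does not depend on $Y_0$ or $y$. It cannot then leave $D_{R-1}$ in the next $m$ steps.

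By Lemma \ref{lem:llt}, some power $T^n$ therefore has a density at least $R^{-C}$ on $\Omega\times\Omega$. Thus $h\ge T^nh\ge R^{-C}\int_\Omega h$ on $\Omega$. Normalizing $h$ finishes the proof.
\end{proof}

Call a pair \emph{regular} if it is $4K_0$-regular. For such a pair put
\[
Z=\int hh^*,\qquad \Pi f=\frac hZ\int h^*f,\qquad E_n=\hT^n-\Pi .
\]
By \eqref{eq:dual}, $\Pi$ is a projection and $\Pi\hT=\hT\Pi=\Pi$. We have
\begin{equation}\label{eq:bounds}
\sup h,\ \ Z,\ \ Z^{-1},\ \ \|\Pi\|,\ \ \sup_n\|\hT^n\|\ \le R^C .
\end{equation}
The first four bounds follow from \eqref{eq:sup} and regularity. For the last one use $\hT^j\chi1\le4K_0h$, the estimate \eqref{eq:shell}, and the identity $\hT^n=\sum_{t<n}\hT^{n-t}\chi U^t+U^n$.

\section{Mixing for Regular Pairs}\label{sec:mixing}

Let $0<\delta\le\delta_0$ and put $\Lambda=\delta^{-1/B}\ge R$. We start with a Poincar\'e inequality for functions of space and time.

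\begin{lemma}\label{lem:poincare}
Let $(g_t)_{t\in I}$ be bounded Borel functions on $\Omega$, indexed by an interval of integers. Put $b=(1-\kappa)R-2$, and suppose that
\[
\int_{D_b}\bE_z|g_{t+1}(z_1)-g_t(z)|^2\,dz\le\beta^2\qquad\text{whenever }t,t+1\in I .
\]
Let $a_t$ be the mean of $g_t$ over $\Omega_0$. If $t$ is at distance at least $\Lambda^2+2$ from both ends of $I$, then
\[
\|g_t-a_t\|_{L^2(\Omega_0)}+|a_{t+1}-a_t|\le\Lambda^C\beta .
\]
\end{lemma}
\begin{proof}
Write $\|\cdot\|_r$ for the norm of $L^2(D_r)$. Fix $x$ and $v\in D_{\delta/2}$. The average over $u\in D_{1/2}$ of
\[
\|g_{t+1}(A_x\cdot+\delta u)-g_t\|_b^2+\|g_{t+1}(A_x\cdot+\delta u+v)-g_t\|_b^2
\]
is at most $C\beta^2$. Choose $u$ for which the sum obeys this bound. Subtracting and changing variables gives
\begin{equation}\label{eq:small}
\|g_{t+1}(\cdot+v)-g_{t+1}\|_{b-2}\le C\beta\qquad(v\in D_{\delta/2}).
\end{equation}
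Using \eqref{eq:small} to remove $\delta u$, we obtain
\begin{equation}\label{eq:letters}
\|g_{t+1}\circ A_x-g_t\|_{b-3}\le C\beta,\qquad\|g_t\circ A_x^{-1}-g_{t+1}\|_{b-4}\le C\beta .
\end{equation}

Now let $\|v\|\le1$. Take the word of Lemma \ref{lem:words} with $\eta=\delta/2$ and $\epsilon=1/B$. Its length is at most $\Lambda^2$, and the successive images of $\Omega_0$ stay in $D_{b-4}$. Apply \eqref{eq:letters} letter by letter. Each $A_x$ raises the time index by one, and each inverse lowers it. The word is a translation and $\Gamma$ has infinite order, so the index returns to $t$. Together with \eqref{eq:small} this yields
\[
\|g_t(\cdot+v)-g_t\|_{L^2(\Omega_0)}\le C\Lambda^2\beta\qquad(\|v\|\le1).
\]

Divide a vector $v\in D_{2R}$ into $\lceil2R\rceil$ equal parts, use the convexity of $\Omega_0$, and integrate over $v$. We get
\[
\iint_{\Omega_0\times\Omega_0}|g_t(y)-g_t(z)|^2\,dy\,dz\le\Lambda^C\beta^2,
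\]
which bounds $g_t-a_t$. The same holds for $t+1$. Restricting the first inequality of \eqref{eq:letters} to $D_1$ then bounds $a_{t+1}-a_t$.
\end{proof}

\begin{proposition}\label{prop:mixing}
If $B$ is large enough in terms of $d$, then every regular pair satisfies
\[
\|E_n\|\le\zeta(\delta):=\exp(-\delta^{-1/B}/4)\qquad\text{for all }n\ge\delta^{-1/10}.
\]
\end{proposition}
\begin{proof}
Define $Qg=\hT(hg)/h$ on $\{h>0\}$, and $Qg=0$ elsewhere. Then $hQg=\hT(hg)$ everywhere. On $\{h>0\}$ the operator $Q$ is Markov, and $d\pi=Z^{-1}hh^*\,dz$ is stationary. Let $(y_t)$ be the stationary chain. The density of $(y_0,\dots,y_n)$ is
\begin{equation}\label{eq:path}
Z^{-1}\rho^{-n}\,h^*(y_0)\,k(y_0,y_1)\cdots k(y_{n-1},y_n)\,h(y_n).
\end{equation}
Put $L=\lceil\Lambda^4\rceil$. By \eqref{eq:shell}, \eqref{eq:bounds} and \eqref{eq:path}, the chain avoids $\Omega_0$ at all times $0,\dots,L$ with probability at most $R^C2^{-L/N}\le e^{-\Lambda}/4$.

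We first prove decay in $L^2(\pi)$. Let $|g|\le1$ and $V_j={\rm Var}_\pi(Q^jg)$. This sequence is nonincreasing. Put $H=L+\lceil\Lambda^2\rceil+3$, fix $j$, and set
\[
g_t=Q^{j+H-t}g\quad(|t|\le H),\qquad\Delta=V_j-V_{j+2H}.
\]
Since $g_t=Qg_{t+1}$,
\[
\bE|g_{t+1}(y_1)-g_t(y_0)|^2={\rm Var}_\pi(g_{t+1})-{\rm Var}_\pi(g_t)\le\Delta .
\]
By \eqref{eq:path} and regularity, Lemma \ref{lem:poincare} applies with $\beta^2=R^C\Delta$. If the chain visits $\Omega_0$ by time $L$, then $|g_0(y_0)-a_0|$ is at most
\[
\sum_{t=0}^{L}\Big(|g_{t+1}(y_{t+1})-g_t(y_t)|+1_{\Omega_0}(y_t)\,|g_t(y_t)-a_t|+|a_{t+1}-a_t|\Big).
\]
This sum has second moment at most $M\Delta$, where $M=\Lambda^C$. In the remaining case $|g_0-a_0|\le2$. Therefore
\[
V_{j+2H}\le V_{j+H}\le M(V_j-V_{j+2H})+e^{-\Lambda}.
\]
It follows that $V_{j+2H}-e^{-\Lambda}\le\frac M{M+1}(V_j-e^{-\Lambda})$. Hence $V_j\le2e^{-\Lambda}$ for all $j\ge\Lambda^C$.

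Next let $|f|\le1$ and $g=\chi f/h$, so that $|g|\le4K_0$. Then $E_n\chi f=h\,(Q^ng-\int g\,d\pi)$. One step from $\Omega_0$ ends in $\Omega$ and has density at most $\delta^{-2d}$. So for $z\in\Omega_0$,
\[
|E_{n+1}\chi f(z)|=|\hT E_n\chi f(z)|\le R^C\delta^{-2d}\,{\rm Var}_\pi(Q^ng)^{1/2}.
\]
Thus $\|\chi E_n\chi\|\le e^{-\Lambda/3}$ for $n\ge\Lambda^C$.

Finally, $E_n=E_{n-1}\hT=\hT E_{n-1}$ gives
\[
E_n=\sum_{t<L}E_{n-t}\chi U^t+E_{n-L}U^L=\sum_{t<L}S^t\chi E_{n-t}+S^LE_{n-L}.
\]
Using both identities with \eqref{eq:shell} and \eqref{eq:bounds}, we find
\[
\|E_n\|\le R^C(e^{-\Lambda/3}+2^{-L/N})\le e^{-\Lambda/4}\qquad(n\ge\Lambda^C).
\]
The last exponent $C$ does not depend on $B$, so it suffices to take $B\ge10C$.
\end{proof}

In particular $\|(\hT-\Pi)^n\|<1$ for large $n$. So for a regular pair, $\rho=\rho(c,\delta)$ is a simple dominant eigenvalue as in (F3).

\section{Removal of the Noise}\label{sec:remove}

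Put $\delta_j=2^{-j}\delta_0$.

\begin{proposition}\label{prop:all}
If $B$ is large enough in terms of $d$, then $(c,\delta_j)$ is regular for all $j\ge0$ and all $|c-R|\le1/2$.
\end{proposition}
\begin{proof}
Define
\[
n_j=\lceil\delta_{j+1}^{-1/10}\rceil,\qquad\eta_j=n_j\delta_j,\qquad K_{j+1}=(1+\delta_j^{1/2})K_j .
\]
Then $\sum\eta_j<1/2$ and $K_j\le2K_0$. We show by induction that $(c,\delta_j)$ is $K_j$-regular whenever $|c-R|\le1-\sum_{i<j}\eta_i$. The case $j=0$ is Proposition \ref{prop:base}. Fix $c$ in the range for $j+1$, and write $\delta,n,\eta$ for $\delta_j,n_j,\eta_j$. The pairs $(c\pm\eta,\delta)$ are $K_j$-regular, with eigendata $\rho_\pm,h_\pm$.

\emph{Claim: If $\delta'\in[\delta/2,\delta]$ and $(c,\delta')$ is regular, then it is $K_{j+1}$-regular.}

Let $h$ be its eigenfunction, and put $s=T^n_{c,\delta'}1$ and $s_\pm=T^n_{c\pm\eta,\delta}1$. By \eqref{eq:sandwich}, $s_-\le s\le s_+$. For each of the three pairs, $\Pi1$ is the eigenfunction times a number which is at least $R^{-C}$. Proposition \ref{prop:mixing} therefore gives, uniformly,
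\begin{equation}\label{eq:shape}
h=\frac{s}{\int_{D_1}s}+O(R^C\zeta(\delta)),\qquad h_\pm=\frac{s_\pm}{\int_{D_1}s_\pm}+O(R^C\zeta(\delta)).
\end{equation}
It also gives $\int_{D_1}s_+\ge R^{-C}\rho_+^n$.

A path counted by $s_+-s_-$ visits the layer $G=D_{c+\eta}\setminus D_{c-\eta}$, whose volume is at most $R^C\eta$. Write $T=T_{c+\eta,\delta}$. Since $1_{D_1}\le K_jh_+^*$, equations \eqref{eq:dual} and \eqref{eq:bounds} yield
\[
\int_{D_1}(s_+-s_-)\le K_j\sum_{t=0}^n\int h_+^*\,T^t(1_GT^{n-t}1)\le R^C(n+1)\eta\,\rho_+^n .
\]
Here $(n+1)\eta\le8\delta^{4/5}$ and $R\le\delta^{-1/B}$. So for $B$ large,
\[
\int_{D_1}s_-\ge(1-\delta^{2/3})\int_{D_1}s_+ .
\]
Now \eqref{eq:shape} implies
\[
(1-\delta^{2/3})h_--R^C\zeta(\delta)\le h\le(1-\delta^{2/3})^{-1}h_++R^C\zeta(\delta).
\]
This proves the claim.

Let $I$ be the set of $\delta'\in[\delta/2,\delta]$ for which $(c,\delta')$ is $K_{j+1}$-regular. It contains $\delta$. It is closed by the Arzel\`a--Ascoli theorem, since the eigenvalues lie in $[p,1]$ and the eigenfunctions are uniformly bounded, hence equicontinuous.

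It is also relatively open. Near a point of $I$, (F3) provides a simple dominant eigenvalue, which is real and positive. Its projection is a limit of positive operators. Applying it to $1$ and normalizing gives a nonnegative eigenfunction that depends continuously on $\delta'$. Since $K_{j+1}\le2K_0$, nearby pairs are $4K_0$-regular, and by the claim they belong to $I$. Thus $I=[\delta/2,\delta]$, which completes the induction.
\end{proof}

We now fix such a $B$.

\begin{lemma}\label{lem:eigen}
For $|c-R|\le1/4$ the limit $\rho(c)=\lim_j\rho(c,\delta_j)$ exists. It is Lipschitz in $c$ with constant $R^C$, and
\[
|\rho(c,\delta_j)-\rho(c)|\le R^C\delta_j^{1/2}.
\]
\end{lemma}
\begin{proof}
Let $c_1<c_2$ lie in $[R-\frac12,R+\frac12]$, with eigendata $\rho_1,h_1$ and $\rho_2,h_2$ at noise $\delta_j$. The function $T_{c_2,\delta_j}h_1-\rho_1h_1$ is supported on $D_{c_2}\setminus D_{c_1}$ and has values in $[0,R^C]$. Integrate it against $h_2^*$. Since $\int h_2^*h_1\ge R^{-C}$, we obtain
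\begin{equation}\label{eq:lip}
0\le\rho_2-\rho_1\le R^C(c_2-c_1).
\end{equation}
Next let $i>j$, $n=\lceil\delta_j^{-1/2}\rceil$ and $\eta=n\delta_j$. By \eqref{eq:sandwich} and \eqref{eq:bounds},
\[
\rho(c,\delta_i)^n\le\|T^n_{c,\delta_i}\|\le\|T^n_{c+\eta,\delta_j}\|\le R^C\rho(c+\eta,\delta_j)^n .
\]
The same holds with $\delta_i$ and $\delta_j$ exchanged. Taking $n$-th roots and using \eqref{eq:lip} gives $|\rho(c,\delta_i)-\rho(c,\delta_j)|\le R^C\delta_j^{1/2}$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem B]
For a regular pair, $T^n1(0)\ge\rho^nh(0)/\sup h\ge R^{-C}\rho^n$ and $T^n1\le R^C\rho^n$. Fix $n$ and $|c-R|<1/4$. Apply \eqref{eq:sandwich} with $\delta'=0$, $\delta=\delta_j$ and $\eta=n\delta_j$, and let $j\to\infty$. By Lemma \ref{lem:eigen},
\[
R^{-C}(2\rho(c))^n\le W_n(c,0)\le\max_zW_n(c,z)\le R^C(2\rho(c))^n .
\]

It remains to show $\lambda(c)=2\rho(c)$. The words readable in $D_c$ from some point form a language closed under subwords. By compactness it determines $X_c$. So (F1) gives $\lambda(c)\ge2\rho(c)$. Conversely, each such word is readable in $D_{c+\eta}$ from a point of a fixed finite $\eta$-net of $D_c$. Hence $\lambda(c)\le2\rho(c+\eta)$ for all small $\eta>0$, and we let $\eta\to0$. Since $R$ was any sufficiently large number, the theorem follows.
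\end{proof}

\section{Uniqueness and the Bernoulli Property}\label{sec:unique}

Let $c=R$ and $\lambda=\lambda(c)$. We show that all distributions on long words with nearly maximal Shannon entropy $H$ are close to a single distribution.

\begin{proposition}\label{prop:transport}
There are a sequence of lengths $n\to\infty$, probability measures $\nu_n$ on $\{\pm1\}^n$, and numbers $\tau_n\to\infty$ and $\epsilon_n\to0$ such that every probability measure $P$ on $\cL_n(X_c)$ satisfies
\[
\bar d_n(P,\nu_n)\le\frac{n\log\lambda-H(P)}{\tau_n}+\epsilon_n .
\]
\end{proposition}
\begin{proof}
Let $\delta=\delta_j$ with $j$ large, and put
\[
a=\lceil\delta^{-1/10}\rceil,\qquad n=a^3+(a+1)a,\qquad\eta=(n+1)\delta,\qquad\tau=\log^2(1/\delta).
\]
We use the operators of the regular pair $(c+\eta,\delta)$. Since $n=O(\delta^{-3/10})$, Lemma \ref{lem:eigen} gives $(2\rho)^n\le2\lambda^n$ for large $j$.

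Cut a word $w$ of length $n$ into $a$ blocks of length $a^2$, with gaps of length $a$ before, between and after them. Let $[w]=(v_1,\dots,v_a)$ be the list of blocks. For a block $v$, let $\hT_v$ be the part of $\hT^{a^2}$ in which the signs spell $v$. Then
\[
\nu(v)=Z^{-1}\int h^*\,\hT_vh
\]
defines a probability measure on blocks, and $\Pi\hT_v\Pi=\nu(v)\Pi$. The noisy walk from $z$ survives $n$ steps and has blocks $v_1,\dots,v_a$ with probability
\[
\rho^n\,\big(\hT^a\hT_{v_1}\hT^a\cdots\hT_{v_a}\hT^a1\big)(z).
\]

Replace the $a+1$ gap factors $\hT^a$ by $\Pi$, one at a time from the left. The product becomes $\nu(v_1)\cdots\nu(v_a)\,\Pi1(z)$. Each error term contains one factor $E_a$, and its other factors are positive operators. The signed kernel of $E_a$ has total variation at most $\zeta(\delta)$ from every point. Replace it by its absolute value and sum over $v_1,\dots,v_a$. The factors on its left sum to $\Pi$ or the identity, and those on its right sum to a power of $\hT$. By \eqref{eq:bounds}, the absolute errors have total at most $(a+1)R^C\zeta(\delta)$.

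Let $f$ be a function of $(v_1,\dots,v_a)$ with $\nu^{\otimes a}$-mean zero which changes by at most $1/a$ when one block is changed. Then $|f|\le1$. Take a $\delta$-net of $D_c$ with at most $C(R/\delta)^{2d}$ points. For each $w\in\cL_n(X_c)$ there is a net point from which the walk with signs $w$ stays in $D_{c+\eta}$, whatever the noise. Hence, by (F4),
\begin{align*}
\sum_{w\in\cL_n(X_c)}e^{\tau f([w])}
&\le R^C\delta^{-2d}(2\rho)^n\Big(e^{\tau^2/(8a)}+(a+1)e^\tau\zeta(\delta)\Big)\\
&\le\delta^{-2d-1}\lambda^n
\end{align*}
for all large $j$, uniformly in $f$. Jensen's inequality now gives
\[
\tau\int f([w])\,dP(w)\le n\log\lambda-H(P)+(2d+1)\log(1/\delta).
\]

Take the supremum over $f$. By Kantorovich duality, the law of $[w]$ under $P$ can be coupled with $\nu^{\otimes a}$ so that the expected fraction of unequal blocks is at most the right-hand side divided by $\tau$. Let $\nu_n$ have independent blocks of law $\nu$ and the symbol $1$ in all gaps. The proposition follows with $\tau_n=\tau$ and
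\[
\epsilon_n=\frac{2d+1}{\log(1/\delta)}+\frac{(a+1)a}{n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem A]
Every nonempty shift space has a measure of maximal entropy. Let $\mu$ be one for $X_c$. In the notation of (F5),
\[
\int H(\mu_n^x)\,d\mu(x)=n\log\lambda .
\]
Proposition \ref{prop:transport} gives $\int\bar d_n(\mu_n^x,\nu_n)\,d\mu(x)\le\epsilon_n$. By convexity, $\bar d_n(\mu_n,\nu_n)\le\epsilon_n$.

If $\mu'$ is another measure of maximal entropy, then $\bar d_n(\mu_n,\mu'_n)\le2\epsilon_n$. Counting occurrences of a word $u$ in a coupled pair shows that
\[
|\mu([u])-\mu'([u])|\le\frac{2|u|\,n\,\epsilon_n}{n-|u|+1},
\]
where $[u]$ now denotes the cylinder of $u$. The right-hand side tends to zero, so $\mu=\mu'$. In particular $\mu$ is ergodic. Finally, $\int\bar d_n(\mu_n^x,\mu_n)\,d\mu(x)\le2\epsilon_n$, and $\mu$ is Bernoulli by (F5).
\end{proof}

\begin{proof}[Proof of the Corollary]
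We have $X_c^0\subset X_c$. By (F1) and Theorem B, $\htop(X_c^0)\ge\log\lambda(c-\eta)$ for all small $\eta>0$. Continuity of $\lambda$ shows that the two shifts have equal entropy. Every measure of maximal entropy of $X_c^0$ is therefore the measure in Theorem A.
\end{proof}

We close with the two examples announced in the introduction.

\begin{example}\label{ex:small}
Let $d=1$ and $|1-\gamma_1|>\sqrt2$. If $|1-\gamma_1|^{-1}\le c<|1-\gamma_1|/2$, then $X_c$ consists of two fixed points. So it is not intrinsically ergodic.
\end{example}
\begin{proof}
The fixed points $\pm(1-\gamma_1)^{-1}$ of $A_{\pm1}$ lie in $D_c$, so both constant sequences belong to $X_c$. If $x_{k+1}=-x_k$, then $|x_k\gamma_1^{-k}+x_{k+1}\gamma_1^{-k-1}|=|1-\gamma_1|>2c$, which is impossible in $X_c$.
\end{proof}

The phenomenon in the next example was found by Petersen \cite{Pe}.

\begin{example}\label{ex:coded}
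Let $\gamma_1$ be transcendental and $c\ge c_0$. Then $X_c$ has positive entropy, but it contains no shift of finite type of positive entropy. It is not coded and does not have specification.
\end{example}
\begin{proof}
The entropy is positive because $\lambda\ge2p^{1/N}>1$. A shift of finite type or a coded shift of positive entropy contains all concatenations of two distinct words $u,v$ of some common length $\ell$. Shifts with specification are coded \cite{Be}. So it suffices to exclude such a pair.

Start from $u^n$. Replacing the $j$-th copy of $u$ by $v$ changes $\sum x_k\gamma_1^{-k}$ by $\gamma_1^{-j\ell}\theta$, where $\theta\neq0$ by transcendence. Make this replacement whenever ${\rm Re}\,\gamma_1^{-j\ell}>0$. By equidistribution the total change grows linearly in $n$. But both sums have modulus at most $2c$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} A. Bertrand, \emph{Specification, synchronisation, average length}, in Coding Theory and Applications, Lecture Notes in Comput. Sci. {\bf 311}, Springer, 1988, 86--95.

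\bibitem{BG} S. Bobkov and F. G\"otze, \emph{Exponential integrability and transportation cost related to logarithmic Sobolev inequalities}, J. Funct. Anal. {\bf 163} (1999), 1--28.

\bibitem{Bo} R. Bowen, \emph{Some systems with unique equilibrium states}, Math. Systems Theory {\bf 8} (1974), 193--202.

\bibitem{CV} N. Champagnat and D. Villemonais, \emph{General criteria for the study of quasi-stationarity}, Electron. J. Probab. {\bf 28} (2023).

\bibitem{Cl} V. Climenhaga, \emph{Specification and towers in shift spaces}, Comm. Math. Phys. {\bf 364} (2018), 441--504.

\bibitem{CT} V. Climenhaga and D. Thompson, \emph{Intrinsic ergodicity beyond specification: $\beta$-shifts, $S$-gap shifts, and their factors}, Israel J. Math. {\bf 192} (2012), 785--817.

\bibitem{DN} C. Dawson and M. Nielsen, \emph{The Solovay--Kitaev algorithm}, Quantum Inf. Comput. {\bf 6} (2006), 81--95.

\bibitem{DS} P. Diaconis and L. Saloff-Coste, \emph{Comparison techniques for random walk on finite groups}, Ann. Probab. {\bf 21} (1993), 2131--2156.

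\bibitem{Do} D. Dolgopyat, \emph{On mixing properties of compact group extensions of hyperbolic systems}, Israel J. Math. {\bf 130} (2002), 157--205.

\bibitem{DH} R. Drogin and F. Hern\'andez, \emph{Local limit theorems for random isometries of the plane}, arXiv:2601.16295.

\bibitem{Ka} T. Kato, \emph{Perturbation Theory for Linear Operators}, Springer, 1966.

\bibitem{KR} M. Krein and M. Rutman, \emph{Linear operators leaving invariant a cone in a Banach space}, Uspekhi Mat. Nauk {\bf 3} (1948), 3--95.

\bibitem{LV} E. Lindenstrauss and P. Varj\'u, \emph{Random walks in the group of Euclidean isometries and self-similar measures}, Duke Math. J. {\bf 165} (2016), 1061--1127.

\bibitem{MS} B. Marcus and P. Siegel, \emph{On codes with spectral nulls at rational submultiples of the symbol frequency}, IEEE Trans. Inform. Theory {\bf 33} (1987), 557--568.

\bibitem{Ma} K. Marton, \emph{A simple proof of the blowing-up lemma}, IEEE Trans. Inform. Theory {\bf 32} (1986), 445--446.

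\bibitem{Mc} C. McDiarmid, \emph{On the method of bounded differences}, in Surveys in Combinatorics 1989, Cambridge University Press, 148--188.

\bibitem{Or} D. Ornstein, \emph{Ergodic Theory, Randomness, and Dynamical Systems}, Yale University Press, 1974.

\bibitem{Pa} W. Parry, \emph{Intrinsic Markov chains}, Trans. Amer. Math. Soc. {\bf 112} (1964), 55--66.

\bibitem{Pav} R. Pavlov, \emph{On entropy and intrinsic ergodicity of coded subshifts}, Proc. Amer. Math. Soc. {\bf 148} (2020), 4717--4731.

\bibitem{Pe} K. Petersen, \emph{Chains, entropy, coding}, Ergodic Theory Dynam. Systems {\bf 6} (1986), 415--448.

\bibitem{RW} M. R\"ockner and F.-Y. Wang, \emph{Weak Poincar\'e inequalities and $L^2$-convergence rates of Markov semigroups}, J. Funct. Anal. {\bf 185} (2001), 564--603.

\bibitem{Va} P. Varj\'u, \emph{Random walks in Euclidean space}, Ann. of Math. {\bf 181} (2015), 243--301.

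\bibitem{We} B. Weiss, \emph{Subshifts of finite type and sofic systems}, Monatsh. Math. {\bf 77} (1973), 462--474.

\end{thebibliography}

\end{document}
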